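# A Lower Bound on the Sensitivity to $H^0\to c\bar c$ at a Future Muon-Ion Collider

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive an inequality that carries any charged-current analysis from one lepton-proton collider to another of lower energy, without knowledge of its cuts or background composition. We apply it to the published LHeC study of $H^0\to c\bar c$ and a 960 GeV × 275 GeV Muon-Ion Collider (MuIC). The application assumes LHeC-equivalent detector performance, a hermetic muon veto and a simple parton-density model. If the analysis performs uniformly in parton momentum fraction, the expected significance is at least $2.0\sigma$ with 100 fb$^{-1}$, compared with $0.1\sigma$ for the existing MuIC selection. It reaches $5.0\sigma$ with 400 fb$^{-1}$ and polarized beams. Allowing the least favorable non-uniformity of a factor of two gives $1.3\sigma$ and $3.2\sigma$. We also bound the leading-order neutral-current di-charm background in closed form and obtain the veto efficiency needed to control it.

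## I. Introduction

The proposed MuIC would collide 960 GeV muons with the 275 GeV proton beam of the Electron-Ion Collider [1,2]. Charged-current (CC) deep-inelastic scattering would produce Higgs bosons with a cross-section of about 65 fb, and ten years of operation could deliver 400 fb$^{-1}$ [2]. Such a sample contains about 750 decays to charm.

Reference [1] cited the Large Hadron-electron Collider (LHeC) as a qualitative indication that this decay is accessible. Reference [2] analyzed $H^0\to b\bar b$ and noted that the charm channel has a twenty times smaller signal over similar backgrounds.

The only dedicated MuIC study known to us is that of Ahluwalia et al. [3]. With 100 fb$^{-1}$, their selection keeps 4 signal events over about 1650 background events, of which 1500 are neutral-current (NC) di-charm events. This corresponds to $0.10\sigma$, before any dijet-mass requirement and without light-jet or bottom backgrounds. The authors advised caution in using the channel to motivate the facility.

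The LHeC projection is much more favorable. Building on earlier work on $H^0\to b\bar b$ [4], Ref. [5] used a fast detector simulation, lifetime tagging and boosted decision trees. Its backgrounds include CC multijets, top quarks, weak bosons and photoproduction. For 60 GeV electrons with 80% left-handed polarization, 7 TeV protons and $\mathcal L=1$ ab$^{-1}$, the CC Higgs cross-section is 197 fb. The uncertainty on the $H^0\to c\bar c$ signal strength is slightly above 7%, and we take

$$\Delta=7.4\%. \tag{1}$$

The associated 3.8% coupling uncertainty is retained in Ref. [6]. Our significances scale as $1/\Delta$.

In this note we determine how much of that sensitivity survives at the MuIC. Rescaling by total cross-sections does not settle the question. Selected events need not scale like inclusive ones, and a missed muon imitates a neutrino whereas an electron showers in the calorimeter.

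Parton-luminosity scaling [7], event reweighting [8] and weighted counting [9] are established tools. What we add is a bound covering every background in the original analysis, a treatment of the electron-muon differences, and the use of proton polarization. No simulation was run. All numbers follow from published inputs and the formulas below.

## II. Calculation and Modelling

### A. Matching the Two Colliders

Primes denote MuIC quantities, and the proton direction is forward. We use tree-level collinear factorization with any number of final-state partons. Showering and hadronization are taken to depend only on the hard event.

Consider an LHeC event whose incoming parton has momentum fraction $\xi$. A boost of $\ln16=2.77$ units of rapidity raises the lepton energy from 60 to 960 GeV and lowers the parton energy to $437.5\,\xi$ GeV. The result is a MuIC event with

$$\xi'=\lambda\xi,\qquad \lambda=s/s'=1.591,\qquad \eta'=\eta-2.77. \tag{2}$$

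Transverse momenta, invariant masses and transverse impact parameters are unchanged.

Let $a$ label parton flavor and helicity, and let $f_a$ and $f'_a$ be the parton distribution functions (PDFs) in the two beams. Lepton universality makes the CC partonic cross-sections identical. Changing variables from $\xi'$ to $\xi$ then shows that the expected number of events in any element of phase space is multiplied by $\kappa\,r_a(\xi)$, where

$$\kappa=\frac{(1+P_\mu)\,\mathcal L'}{1.8\,\mathcal L},\qquad r_a(\xi)=\frac{\lambda f'_a(\lambda\xi)}{f_a(\xi)}. \tag{3}$$

Here $P_\mu\ge0$ is the left-handed $\mu^-$ polarization, and $r_a=0$ for $\xi>1/\lambda$. We write $\bar r(\xi)$ for any function with $\bar r\ge r_a$ for all partons at the relevant factorization scales.

### B. PDFs, Polarization, and Higgs Production

The inequality of Section III holds for arbitrary non-negative PDFs. To evaluate it, we use simple forms appropriate to a scale near 100 GeV:

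$$\xi u_v=2.461\,\xi^{1/2}(1-\xi)^4,\qquad \xi S=0.18\,\xi^{-1/2}(1-\xi)^7. \tag{4}$$

The valence term integrates to two quarks. The sea combination $S=u_{\rm sea}+c+\bar d+\bar s$ contains the other partons that produce the signal.

Every other density is taken to be a positive sum of terms $\xi f\propto\xi^\alpha(1-\xi)^\beta$ with $\alpha\le1/2$ and $\beta\ge4$. Intrinsic charm is not included. Each term has $r=\lambda^\alpha\chi^\beta$, where

$$\chi=\frac{1-\lambda\xi}{1-\xi}\le1,$$

so the valence up quark has the largest ratio.

The MuIC proton beam can be polarized to $P_p\simeq0.7$, and the natural muon polarization is about 0.2 [1]. A left-handed proton contains an excess of left-handed up quarks, which are the ones that absorb the $W^-$. As a rough representation of global fits [10], we set $\Delta u_v/u_v=\sqrt\xi$. We leave $S$ unpolarized and assume $|\Delta f/f|\le\sqrt\xi$ for all other partons. Then

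$$\bar r=r_v=\bigl(1+P_p\sqrt{\lambda\xi}\bigr)\lambda^{1/2}\chi^4,\qquad r_S=\lambda^{-1/2}\chi^7. \tag{5}$$

For the partonic Higgs cross-section we use the effective-$W$ functional form [11] as an interpolation:

$$\hat\sigma=\sigma_0\left[(1+\tau)\ln\frac1\tau-2(1-\tau)\right],\qquad \tau=\frac{m^2}{\hat s},\qquad \sigma_0=\frac{G_F^3m_W^4}{4\sqrt2\,\pi^3}=147\ {\rm fb}. \tag{6}$$

We replace $m_H^2$ by an effective parameter $m^2=3.2\times10^4$ GeV$^2$. Table I shows that this one choice reproduces both published cross-sections to within about 4%. In this model, proton polarization raises the MuIC Higgs rate by 29%.

| Configuration ($P_{\rm lepton}=0$) | Model [fb] | Published [fb] |
|---|---|---|
| LHeC | 110 | 109 [5] |
| MuIC | 62 | 64–65 [2,3] |
| MuIC, $P_p=0.7$ | 80 | — |

*Table I. CC Higgs cross-sections. The arithmetic is in Appendix C.*

### C. Background Processes

The backgrounds fall into three classes.

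1. **CC processes.** These include mis-tagged multijets, single top, $W$ and $Z$ production, and other Higgs decays. Equation (3) applies directly, so each is multiplied by at most $\kappa\bar r$.

2. **Photoproduction, with the lepton outside the veto acceptance.** This rate does not fall with lepton polarization as the signal does. The muon mass compensates: Appendix A shows that its photon flux is at most 0.541 times that of an electron, which is less than $1/1.8$. The factor $\kappa\bar r$ is therefore again an upper bound.

3. **NC processes, with the muon inside the acceptance.** These events are rejected unless the veto fails, which occurs with probability $\delta$. The survivors have no LHeC counterpart, and we add them separately.

### D. Detector Model

We make three assumptions about the experiment.

**(D1)** After the shift in Eq. (2), and including beam-induced backgrounds, the hadronic reconstruction and flavor tagging can reproduce the response assumed in Ref. [5].

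**(D2)** The muon veto covers the boosted LHeC electron acceptance and extends at least to $\eta'=-7$, the coverage proposed in Ref. [1]. Its effect on CC events is negligible.

**(D3)** The momentum fraction is reconstructed from the hard hadronic final state $h$. Momentum conservation with a massless neutrino gives

$$2E_p\,\xi'=\sum_h(E+p_z)+\frac{(p_T^{\rm miss})^2}{2E_\mu-\sum_h(E-p_z)}. \tag{7}$$

The geometry required by (D1) is plausible. A forward LHeC edge at $\eta=5$ maps to $\eta'=2.2$, inside the limit of 2.4 set by the shielding nozzle [2]. No jet with $p_T>15$ GeV can lie beyond $\eta'=-\ln(2E_\mu/p_T)=-4.9$. The charm jets, which peak near $\eta'=-1.5$ [3], correspond to $\eta=+1.3$, so the two detectors would tag them at similar angles to the beam. Nevertheless, (D1) is a design requirement, and it should be regarded as more demanding than the detector of Ref. [3].

### E. Muon Identification

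Consider NC di-charm events with $p_T^\mu>20$ GeV, $100<m_{c\bar c}<150$ GeV and $|\cos\theta^*|<0.9$. Here $\theta^*$ is the angle between a charm quark and the proton in the pair rest frame. Appendix B bounds their leading-order cross-section, at the LHeC energy, by

$$\sigma_{\rm NC}\lesssim10\ {\rm pb}. \tag{8}$$

All these muons have $|\eta'|<4.6$, so their rejection depends on efficiency rather than acceptance.

A veto can be much more efficient than the 97% identification assumed in Ref. [3]. Suppose that 97% is the probability for all four of four independent stations to fire. Each station then fails with probability $q=0.76\%$. Vetoing on any two stations gives

$$\delta=q^4+4q^3(1-q)=1.7\times10^{-6}.$$

Correlated gaps would dominate in a real detector, so we use this only to motivate a target of $\delta\sim10^{-5}$.

## III. A Transported Data Analysis for $H^0\to c\bar c$

### A. The Bound

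Let the LHeC analysis have bins $i$ with expected yields $s_i$ and $b_i$, and purities $t_i=s_i/(s_i+b_i)$. Its statistical Fisher information on the signal strength is

$$I_0=\sum_i\frac{s_i^2}{s_i+b_i}=\sum_it_is_i=\sum_it_i^2(s_i+b_i). \tag{9}$$

Nuisance parameters can only increase the uncertainty, so $I_0\ge\Delta^{-2}\simeq183$.

At the MuIC we apply the muon veto, boost each event to the LHeC frame, and assign it to the same bins. We also record $\xi$. Let $s'_i(\xi)$ and $b'_i(\xi)$ be the resulting densities, and define

$$I'=\sum_i\int d\xi\,\frac{s_i'^2}{s'_i+b'_i},\qquad Z^2=2\sum_i\int d\xi\left[(s'_i+b'_i)\ln\Bigl(1+\frac{s'_i}{b'_i}\Bigr)-s'_i\right].$$

Thus $Z$ is the asymptotic significance [12] used in Ref. [3], summed over bins.

**Under the assumptions of Sections II A, II C and II D,**

$$\boxed{\,Z\ \ge\ \sqrt{I'}\ \ge\ \frac{K}{\Delta}\sqrt{\frac{\kappa}{1+\zeta}}\,} \tag{10}$$

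where

$$K=\frac1{I_0}\sum_{i,a}t_i\int d\xi\;s_{i,a}(\xi)\,k_a(\xi),\qquad k_a=\frac{r_a}{\sqrt{\bar r}},\qquad \zeta=\frac{1}{\kappa I_0}\sum_it_i^2\int d\xi\,\frac{b_i^{\rm lost}(\xi)}{\bar r(\xi)}. \tag{11}$$

Here $s_{i,a}(\xi)$ is the LHeC signal density from parton $a$, and $b_i^{\rm lost}$ is the class-3 background. The integrals cover $\xi<1/\lambda$.

*Derivation.* Give each event the weight $F_i(\xi)=t_i/\sqrt{\bar r(\xi)}$. The Cauchy–Schwarz inequality gives

$$I'\ \ge\ \frac{\left(\sum_i\int F_i\,s'_i\right)^2}{\sum_i\int F_i^2\,(s'_i+b'_i)}. \tag{12}$$

By Eq. (3), $s'_i=\kappa\sum_ar_as_{i,a}$. The numerator is therefore $(\kappa I_0K)^2$.

The signal and the backgrounds of classes 1 and 2 each grow by at most $\kappa\bar r$. Hence

$$s'_i+b'_i\le\kappa\,\bar r\,[s_i(\xi)+b_i(\xi)]+b_i^{\rm lost}.$$

The factor $\bar r$ cancels against $F_i^2$. By Eq. (9), the denominator is at most $\kappa I_0(1+\zeta)$. This gives $I'\ge\kappa I_0K^2/(1+\zeta)$, which is the second inequality in Eq. (10).

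For the first, put $u=s'/b'$. We need

$$2[(1+u)\ln(1+u)-u]\ge\frac{u^2}{1+u}.$$

Both sides vanish at $u=0$. Their derivatives satisfy

$$2\ln(1+u)\ge\frac{2u}{1+u}\ge\frac{2u+u^2}{(1+u)^2},$$

which completes the derivation. ∎

The background composition has dropped out. The weights also ensure that a reduction $r$ of the valence luminosity costs only $\sqrt r$, even if signal and background populate different ranges of $\xi$.

### B. Dependence on the Selection

The factor $K$ depends on where in $\xi$ the LHeC analysis gains its information. We do not have that distribution, so we bound its effect.

Let $\epsilon_{i,a}(\xi)$ be the probability that a signal event enters bin $i$. Define the purity-weighted efficiency

$$\iota_a(\xi)=\sum_it_i\,\epsilon_{i,a}(\xi)\le1.$$

Angle brackets denote averages over all $N\simeq5700$ decays $H^0\to c\bar c$ produced at the LHeC. Then

$$\langle\iota\rangle=I_0/N\ge0.032,\qquad K=\langle\iota k\rangle/\langle\iota\rangle.$$

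We measure non-uniformity by $\rho=\sup\iota/\langle\iota\rangle$. For any number $k_0$ we have $k\ge k_0-(k_0-k)_+$, where $x_+=\max(x,0)$. Multiplying by $\iota$ and averaging gives

$$K\ \ge\ k_0-\rho\,\bigl\langle(k_0-k)_+\bigr\rangle. \tag{13}$$

With the best choice of $k_0$, this describes the least favorable analysis. That analysis draws all of its information from the fraction $1/\rho$ of events that transfer worst.

Three values of $\rho$ are useful guides:

- A uniform analysis has $\rho=1$ and $K=\langle k\rangle$.
- A double-tag analysis with per-jet efficiency at most 50%, and $s_i\le b_i$ in every bin, has $\iota\le1/8$ and so $\rho<4$.
- Every analysis has $\rho\le N/I_0\le31.2$.

### C. The Lost-Muon Term

The rate for polarized muons is at most $1+P_\mu$ times the unpolarized rate. In addition, the factor $1/\bar r$ in Eq. (11) bounds the MuIC parton luminosity by the LHeC one. The events in Eq. (8) therefore contribute

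$$\zeta_{c\bar c}\le\frac{1.8\,\delta\,\mathcal L\,\sigma_{\rm NC}\,\overline{t^2}}{I_0},$$

where $\overline{t^2}$ is their mean squared purity weight, counting rejected events as zero.

To obtain a number, we assume $\overline{t^2}\le\langle\iota\rangle$. Since $t^2\le t$, this holds if these events are on average no more signal-like than the signal itself. It is a mild assumption, because at leading order they lack the signal's third jet. Then

$$\zeta_{c\bar c}\lesssim3.2\times10^3\,\delta. \tag{14}$$

We adopt $\zeta=0.1$. At $\delta=10^{-5}$ this leaves a factor of three for other flavors, other kinematic regions and higher orders. That allowance is an estimate and not a proved bound.

In an experiment, $\zeta$ can be measured for all flavors together by deleting the muon from tagged NC events, as in the pseudo-CC method at HERA [13]. This control sample is about $1/\delta$ times larger than the background. It would replace the six simulated events on which the estimate of Ref. [3] rests.

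### D. Results

Table II evaluates Eqs. (10) and (13).

| $E_\mu$ | Selection | $K$, $P_p=0$ | $K$, $P_p=0.7$ | 100 fb$^{-1}$ | 400 fb$^{-1}$ | 400 fb$^{-1}$, polarized |
|---|---|---|---|---|---|---|
| 960 GeV | Ref. [3] | — | — | 0.10 | 0.20 | — |
| 960 GeV | $\rho=1$ | 0.670 | 0.755 | **2.0** | 4.0 | **5.0** |
| 960 GeV | $\rho\le2$ | 0.450 | 0.483 | **1.3** | 2.7 | **3.2** |
| 960 GeV | $\rho\le4$ | 0.311 | 0.312 | 0.9 | 1.8 | 2.0 |
| 1390 GeV | any | 0.68 | — | 2.0 | 4.1 | 4.5 |

*Table II. The last three columns give lower bounds on $Z$ for $\zeta=0.1$, rounded down. The first row is computed from the yields of Ref. [3]. "Polarized" means $P_\mu=0.2$ and $P_p=0.7$, except that the last row has $P_p=0$.*

The statistical uncertainty on the signal strength is at most the reciprocal of each bound. In the polarized 400 fb$^{-1}$ run it is 20% for $\rho=1$ and 31% for $\rho\le2$. With the production rate and total width fixed, these correspond to about 10% and 16% on the charm Yukawa coupling.

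At 960 GeV some information on $\rho$ is necessary. For $\rho=31.2$, Eq. (13) gives only $K\simeq0.04$, because the LHeC analysis could in principle rely on events near or beyond the MuIC kinematic limit. This possibility disappears for the 1.39 TeV muon option of Ref. [1], where $\lambda=1.099$. The last row of Table II applies (D1) and (D2) with the corresponding boost and needs no assumption on $\rho$.

The uniform result can be checked without Eqs. (4), (6) or (D3). Suppose only that $\xi^{1/2}f(\xi)$ decreases with $\xi$ for every parton. For unpolarized protons we may then take the constant $\bar r=\lambda^{1/2}$. Since $\langle r\rangle$ is the ratio of the published cross-sections,

$$K=\lambda^{-1/4}\times\frac{64}{109}=0.52.$$

This gives $Z\ge1.5$ at 100 fb$^{-1}$.

Finite resolution in $\xi$ should have a small effect. If locally $\bar r\propto\xi^{-n}$, a Gaussian error $\sigma$ in $\ln\xi$ reduces the ratio of the mean weight to its root mean square by $e^{-n^2\sigma^2/8}$. For $\sigma=0.15$ the loss is 1% at $\xi=0.3$ and 5% at $\xi=0.4$.

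The veto matters more. Raising $\delta$ to $10^{-4}$, with $\zeta$ taken from Eq. (14), lowers the entries of Table II by 9%. At $\delta=0.03$ the uniform bound at 100 fb$^{-1}$ falls to $0.2\sigma$, in keeping with the NC dominance found in Ref. [3].

## IV. Conclusions

We have derived a lower bound on the sensitivity retained when a CC analysis is moved from the LHeC to the MuIC. For $H^0\to c\bar c$ at 100 fb$^{-1}$ and $\rho\le2$, it is more than ten times the significance of the existing MuIC selection. It also covers the light-jet and bottom backgrounds that were left open there. With the design luminosity and polarized beams, it reaches $3.2\sigma$ for $\rho\le2$ and $5.0\sigma$ for a uniform analysis.

The gain comes from LHeC-grade tagging and multivariate analysis, a much tighter muon veto and, where used, polarization. We do not claim it for the unmodified detector of Ref. [3], and the MuIC does not overtake the LHeC itself.

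Equations (10) and (13) are exact within the stated framework. Table II also depends on the published LHeC projection, the PDF model, the estimate of $\zeta$ and, at 960 GeV, the value of $\rho$. It contains statistical uncertainties only. Evaluating Eq. (11) on the existing LHeC signal sample would remove the dependence on $\rho$ and on Eq. (6) without generating new events.

Subject to these conditions, NC di-charm production sets a specification for the muon system, and $H^0\to c\bar c$ becomes a realistic goal for the MuIC.

## Appendix A: Photon Flux from Muons and Electrons

Let a lepton of mass $m_\ell$ lose an energy fraction $y$ and emerge with $p_T<p_{\max}$. Its photon flux is [14]

$$f_\ell=\frac{\alpha}{2\pi y}\left[Y_+\ln(1+X_\ell)-2(1-y)\frac{X_\ell}{1+X_\ell}\right],\qquad X_\ell=\frac{p_{\max}^2}{m_\ell^2y^2},$$

where $Y_+=1+(1-y)^2$. By (D2), the muon's $p_{\max}$ is no larger than the electron's. The flux increases with $p_{\max}$, so it suffices to compare the two at the muon's value, which satisfies

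$$p_{\max}\le\frac{960(1-y)}{\cosh7}\ {\rm GeV}=1.75(1-y)\ {\rm GeV}.$$

The function $X/[(1+X)\ln(1+X)]$ decreases with $X$, and $X_\mu<X_e$. Therefore

$$\frac{f_\mu}{f_e}\le\frac{\ln(1+X_\mu)}{\ln(1+X_\mu m_\mu^2/m_e^2)}.$$

The right side increases with $X_\mu$.

We take selected events to have $y\ge0.03$. This holds whenever the Higgs candidate has transverse mass $m_T\ge100$ GeV and LHeC rapidity $Y\le3.3$, since $y\ge m_Te^{-Y}/(120\ {\rm GeV})$. Then $X_\mu\le2.9\times10^5$, and

$$\frac{f_\mu}{f_e}\le\frac{12.57}{12.57+10.66}\simeq0.541<\frac{1}{1.8}.$$

We treat photoproduction as parity conserving, as it is for multijet production, and the selection as reflection symmetric. The rate summed over parton helicities is then independent of the photon helicity. Each parton helicity density grows by at most $\bar r$. The yield is thus multiplied by at most $0.541\,\bar r\,\mathcal L'/\mathcal L\le\kappa\bar r$.

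## Appendix B: Neutral-Current Di-Charm Production

Let $M=m_{c\bar c}$, $x_p=Q^2/(Q^2+M^2)$, $v=x_p(1-x_p)$ and $y=(Q^2+M^2)/(\xi s)$. For massless quarks, the boson-gluon fusion cross-section [15], integrated over azimuth and over $|\cos\theta^*|<c$, is

$$d\sigma=\frac{\alpha^2\alpha_se_c^2}{2}\,R_Z\,\frac{dQ^2}{Q^4}\,dx_p\,g(\xi)\,d\xi\,\bigl[Y_+(1-2v)A+16(1-y)\,v\,c\bigr],$$

$$A=2\ln\frac{1+c}{1-c}-2c.$$

The symmetric angular range removes the parity-odd term. With $\sin^2\theta_W=0.231$ and $w=Q^2/(Q^2+m_Z^2)$, $Z$ exchange gives

$$R_Z=1+0.031\,w+0.321\,w^2<1.36.$$

For $c=0.9$ we have $A=4.09>4c$. The square bracket is therefore at most $2(1-2v)A+16vc\le2A$.

The condition $p_T^\mu>p_0$ implies $Q^2>p_0^2$. Integrating over $M_1<M<M_2$ gives

$$J\equiv\int_{p_0^2}^\infty\frac{dQ^2}{Q^4}\int dx_p=\frac{\ln(1+M_1^2/p_0^2)}{M_1^2}-\frac{\ln(1+M_2^2/p_0^2)}{M_2^2}.$$

The same conditions require $\xi\ge\xi_0=\bigl(p_0+\sqrt{p_0^2+M_1^2}\bigr)^2/s$. Hence

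$$\sigma_{\rm NC}\le1.36\,\alpha^2\alpha_se_c^2\,A\,J\int_{\xi_0}^1g(\xi)\,d\xi.$$

For $(p_0,M_1,M_2)=(20,100,150)$ GeV, we find $J=1.46\times10^{-4}$ GeV$^{-2}$ and $\xi_0=0.0089$. With $\alpha=1/128$ and $\alpha_s=0.12$, the coefficient of the integral is 1.03 pb.

We take $\xi g=0.74\,\xi^{-1/2}(1-\xi)^7$, which carries 47% of the proton momentum. The integral is then 9.6, which gives Eq. (8).

## Appendix C: Numerical Evaluation

We use cells of width 0.05 in $\xi$. The unpolarized LHeC cross-sections per cell are $n_v=0.05\,u_v\hat\sigma$ and $n_S=0.05\,S\hat\sigma$. With $p=(1+P_p\sqrt{\lambda\xi})^{1/2}$, Eq. (5) gives

$$k_v=p\,\lambda^{1/4}\chi^2,\qquad k_S=p^{-1}\lambda^{-3/4}\chi^5.$$

Treating valence and sea as separate classes in Eq. (13) can only weaken the bound.

| $\xi$ | $n_v$ [fb] | $n_S$ [fb] | $k_v$ | $k_S$ | $k_v$, $P_p=0.7$ | $k_S$, $P_p=0.7$ |
|---|---|---|---|---|---|---|
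| 0.05 | 6.23 | 7.82 | 1.054 | 0.603 | 1.154 | 0.551 |
| 0.10 | 13.32 | 7.10 | 0.980 | 0.503 | 1.109 | 0.444 |
| 0.15 | 14.13 | 4.23 | 0.901 | 0.407 | 1.044 | 0.351 |
| 0.20 | 12.69 | 2.38 | 0.816 | 0.317 | 0.963 | 0.269 |
| 0.25 | 10.57 | 1.30 | 0.724 | 0.236 | 0.869 | 0.196 |
| 0.30 | 8.40 | 0.70 | 0.626 | 0.164 | 0.763 | 0.135 |
| 0.35 | 6.43 | 0.37 | 0.522 | 0.104 | 0.644 | 0.084 |
| 0.40 | 4.76 | 0.19 | 0.413 | 0.058 | 0.515 | 0.046 |
| 0.45 | 3.41 | 0.09 | 0.300 | 0.026 | 0.378 | 0.021 |
| 0.50 | 2.35 | 0.04 | 0.188 | 0.008 | 0.240 | 0.006 |
| 0.55 | 1.55 | 0.02 | 0.087 | 0.001 | 0.111 | 0.001 |
| 0.60 | 0.97 | 0.01 | 0.015 | 0 | 0.019 | 0 |
| $\ge0.65$ | 1.11 | 0 | 0 | 0 | 0 | 0 |

The total is $\sum n=110.2$ fb. The MuIC cross-section $\sum(n_vk_v^2+n_Sk_Sk_v)$ is 62.4 fb for $P_p=0$ and 80.2 fb for $P_p=0.7$. The corresponding sums $\sum nk$ are 73.8 fb and 83.1 fb, which give the $\rho=1$ row of Table II.

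The inputs to Eq. (13) for the other rows are:

| Case | $\rho$ | $k_0$ | $\sum n\,(k_0-k)_+$ [fb] |
|---|---|---|---|
| $P_p=0$ | 2 | 0.724 | 15.11 |
| $P_p=0$ | 4 | 0.503 | 5.28 |
| $P_p=0.7$ | 2 | 0.869 | 21.24 |
| $P_p=0.7$ | 4 | 0.515 | 5.59 |
| $\lambda=1.099$, $P_p=0$ | 31.2 | 0.770 | 0.29 |

In the last case, the contributing valence cells are $\xi=0.60,\dots,0.85$. They have $n_v=0.97,\,0.57,\,0.31,\,0.15,\,0.06,\,0.02$ fb and $k_v=0.743,\,0.683,\,0.606,\,0.507,\,0.375,\,0.198$, and they supply 0.20 fb. The sea cells with $\xi\ge0.30$ supply the remaining 0.09 fb.
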